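# Two-sided shifts and horseshoes near a reversible bifocal homoclinic orbit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let γ be a non-degenerate symmetric homoclinic orbit to a bifocus of a reversible vector field on ℝ⁴. For every $C^2$ field and every $N$, the first return map near γ has a compact invariant set, with dense periodic orbits, that factors onto the full two-sided $N$-shift. For analytic fields we prove a dichotomy. Either there is an analytic first integral, or every neighbourhood of γ contains uniformly hyperbolic horseshoes and heterodimensional cycles. In both cases there are invariant sets conjugate to full shifts, and infinitely many non-symmetric periodic orbits.

## 1. Introduction

Let $f$ be a $C^2$ vector field on $\mathbb R^4$ with flow $\varphi_\tau$. Throughout we make the assumptions of Barrientos, Raibekas and Rodrigues [BRR]:

* $f\circ R=-R\circ f$, where $R$ is a linear involution with $\dim\operatorname{Fix}R=2$.
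* The origin is an equilibrium with eigenvalues $\pm\alpha\pm\mathrm i\omega$, where $\alpha,\omega>0$.
* There is a homoclinic orbit $\gamma=R\gamma$ along which $TW^s(0)\cap TW^u(0)=\mathbb Rf$.

Put $\Gamma=\gamma\cup\{0\}$ and $\{q\}=\gamma\cap\operatorname{Fix}R$. Fix a small $R$-invariant affine cross-section $\Sigma$ through $q$, and let $\Pi$ be the first return map along $\Gamma$. A subset of $\Sigma$ *lies in* a neighbourhood $U$ of $\Gamma$ if its flow orbits do. The *$N$-shift* is the two-sided shift on $\{1,\dots,N\}^{\mathbb Z}$.

### Known results

For Hamiltonian fields, Devaney [D1] found horseshoes in every neighbourhood of $\Gamma$, and Lerman [L] treated nearby energy levels. Reversible fields have symmetric periodic orbits [D2] and symmetric homoclinic orbits [H] near $\Gamma$. They need not have a conserved energy, and orbits can drift away in the corresponding direction. The best results I know on chaos in this case are the following.

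* [BRR, Theorem A] gives invariant sets of a return map that have dense periodic orbits and are semi-conjugate to *one-sided* shifts. The return time on these sets is unbounded. That paper asks three questions. (Q1) Are there non-symmetric periodic or homoclinic orbits near γ? (Q2) Is there a semi-conjugacy to the two-sided $N$-shift? (Q3) Is there a conjugacy with a partially hyperbolic set, such as a horseshoe times the identity?
* Homburg and Lamb [HL] obtain hyperbolic horseshoes and heterodimensional cycles near symmetric homoclinic tangles, after a $C^1$-small perturbation.
* Homburg, Lamb and Turaev [HLT] prove that such tangles, and hence the flow near $\Gamma$, have positive topological entropy. They state that they do not obtain a conjugacy or semi-conjugacy to a Markov chain. They also point out that the skew products which model a tangle may have no non-symmetric periodic orbits.

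### New results

**Theorem 1.** *Let $f$ be $C^2$. For every $N\ge2$ and every neighbourhood $U$ of $\Gamma$, there is a compact set $\Lambda=\Pi\Lambda=R\Lambda$ lying in $U$ such that:*

1. *$\Pi|_\Lambda$ factors continuously onto the $N$-shift;*
2. *symmetric periodic orbits are dense in $\Lambda$;*
3. *$\Lambda$ is partially hyperbolic, and the return time is bounded on it.*

*Moreover, let $h_{\rm top}(\varrho)$ be the entropy of the flow on the maximal invariant set in the closed $\varrho$-neighbourhood of $\Gamma$. Then $h_{\rm top}(\varrho)\log(1/\varrho)\to\infty$ as $\varrho\to0$.*

**Theorem 2.** *Let $f$ be real-analytic. Exactly one of the following holds.*

**(A)** *There is a non-constant analytic first integral on a connected neighbourhood of $\Gamma$. For all $N$ and $U$, there is a compact partially hyperbolic set lying in $U$ on which $\Pi$ is conjugate to the product of the $N$-shift and the identity of $[0,1]$.*

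**(B)** *There is an integer $m$ with the following property. For all $N$ and $U$, the map $\Pi^m$ has a locally maximal hyperbolic set $\Lambda$ lying in $U$, with two-dimensional stable bundle, on which it is conjugate to the $N$-shift. The sets $\Lambda,\dots,\Pi^{m-1}\Lambda$ are disjoint. Every periodic orbit through $\Lambda$ is non-symmetric and forms a heterodimensional cycle with its $R$-image.*

*In both cases every neighbourhood of $\Gamma$ contains suspensions of all the $N$-shifts and infinitely many non-symmetric periodic orbits.*

**Theorem 3.** *Let $f$ be $C^\infty$. Either (B) holds, or there is a smooth function $H$ near $\Gamma$, with $dH\ne0$ on γ, whose derivative along $f$ vanishes to infinite order on $\Gamma$. In any case, (B) holds after an arbitrarily $C^\infty$-small reversible perturbation that preserves γ.*

Theorem 1 answers (Q2) under the hypotheses of [BRR], with the same return map for all $N$. It also makes the entropy result of [HLT] quantitative near $\Gamma$. Theorem 2 answers (Q1), and gives a conjugacy as sought in (Q3), for every analytic field, with no perturbation or genericity assumption.

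I do not settle (Q1) or (Q3) for each individual field of finite smoothness, or in the flat case of Theorem 3. The factor map in Theorem 1 is a sliding block code of passage times. Periodic sequences need not have periodic preimages under it, so Theorem 1 alone gives no non-symmetric periodic orbits.

The use of reversed words to cancel drift comes from [HLT]. Writing return maps in cross form is Shilnikov's method [S]. Once a first integral is known, the product structure in (A) is the Devaney–Lerman picture.

## 2. The return map

Put $\nu=\alpha+\mathrm i\omega$. Choose linear coordinates $(z,w)\in\mathbb C^2$ in which $R(z,w)=(w,z)$ and the linear part of $f$ is
$$\dot z=-\nu z,\qquad \dot w=\nu w.$$

By Belitskii's theorem [Be], a $C^2$ flow is $C^1$-conjugate to its linear part near a hyperbolic equilibrium if no real part of an eigenvalue is the sum of a negative and a positive real part. This applies here, as in [H, BRR]. Take a conjugacy $\psi$ tangent to the identity. Then $(\psi+R\psi R)/2$ is also a conjugacy, and it commutes with $R$. We use it as a chart.

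After multiplying $z$ and $w$ by the same complex number, we may assume the following. The chart contains $\mathbb D=\{|z|,|w|\le1\}$, which is disjoint from $\Sigma$. The orbit γ meets $\mathbb D$ only along its two tails, and enters it at $(1,0)$.

The forward orbit of $x\in\Sigma$ enters $\mathbb D$ at a point $(Z_1(x),Z_2(x))$ with $|Z_1|=1$. By reversibility, $x'=\Pi x$ with passage time $T$ through $\mathbb D$ if and only if
$$Z_2(x)=e^{-\nu T}Z_1(Rx'),\qquad Z_2(Rx')=e^{-\nu T}Z_1(x).\tag{1}$$

Let $e_1$ span $\ker dZ_2(q)=T_q(W^s(0)\cap\Sigma)$, and put $e_2=Re_1$. Non-degeneracy says that $e_1,e_2$ are independent. Hence $\kappa:=dZ_2(q)e_2\neq0$, and $dZ_2(q)$ is an isomorphism from $\operatorname{Fix}R$ to $\mathbb C$. Scale $e_1$ so that $\kappa=e^{-\nu T_0}$ with $T_0$ real. Choose $e_3\in\operatorname{Fix}R$ with $dZ_2(q)e_3=\mathrm i\kappa$.

For a large integer $n$, put $r_n=e^{-2\pi\alpha n/\omega}$ and introduce the rescaled variables
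$$x=q+r_n(se_1+ue_2+ce_3),\qquad T=T_0+2\pi n/\omega+t .$$
Then $R(s,u,c)=(u,s,c)$ and $\operatorname{Fix}R=\{s=u\}$. Divided by $\kappa r_n$, equations (1) converge in $C^1$ on compact sets, as $n\to\infty$, to
$$u+\mathrm ic=e^{-\nu t}=s'+\mathrm ic'.\tag{2}$$

The critical points of $\operatorname{Im}e^{-\nu t}$ divide $\mathbb R$ into open intervals $D_k\ni k\pi/\omega$, $k\in\mathbb Z$. The arc $t\in D_k$ of the spiral $e^{-\nu t}$ is an analytic graph $\{\beta_k(c)+\mathrm ic:c\in J_k\}$, where $J_k=(-e^{-\pi\alpha/\omega})^kJ_0$. We have
$$0\in J_{k+1}\subset J_k,\qquad \overline{J_{k+2}}\subset J_k,\qquad \bigcup_kJ_k=\mathbb R .$$
For fixed $c$ the numbers $\beta_k(c)$ are distinct, since the spiral is injective.

Call $(x,\Pi x)$ a *$k$-step* if $t\in D_k$. By (1), if $(x,x')$ is a $k$-step, then so is $(Rx',Rx)$.

Fix a finite alphabet $\mathcal A\subset\mathbb Z$ and a compact interval $J\subset\bigcap_{k\in\mathcal A}J_k$. With maxima taken over $\mathcal A\times J$, put
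$$B=1+\max|\beta_k|,\qquad K=1+\max|\beta_k'|,\qquad Q=[-B,B]^2\times J.$$

**Lemma 1.** *For large $n$ and $k\in\mathcal A$, there are functions $E^k_1,E^k_2,E^k_3$ of $(s,u',c)\in Q$, tending to zero in $C^1(Q)$ as $n\to\infty$, such that*
$$u=\beta_k(c)+E_1^k,\qquad s'=\beta_k(c)+E_2^k,\qquad c'=c+E_3^k\tag{3}$$
*defines a $k$-step. Every $k$-step with both points in $Q$ satisfies (3).*

*Proof.* Given $(s,u',c)\in Q$, system (2) has exactly one solution $(t,u,s',c')$ with $t\in\overline{D_k}$, and this solution is non-degenerate. The implicit function theorem, applied uniformly on $Q$, gives (3). By compactness, for large $n$ every $k$-step in $Q$ is close to a solution of (2), so local uniqueness applies to it. ∎

Let $\epsilon=\epsilon_n>0$, with $\epsilon_n\to0$, bound all $|E_i^k|$ and their Lipschitz constants in the maximum norm.

A *segment with word* $Y=k_0\dots k_{L-1}$ is a sequence $x_0,\dots,x_L\in Q$ in which each $(x_j,x_{j+1})$ is a $k_j$-step. Its *mirror* $Rx_L,\dots,Rx_0$ has the reversed word $\bar Y$.

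Let $\Omega$ be the set of points whose full orbit stays in $Q$ and has all its letters in $\mathcal A$. It is compact and invariant under $\Pi$ and $R$. The subsets of $\Omega$ with a given first letter are disjoint and, by (3), closed. So the itinerary map $\Omega\to\mathcal A^{\mathbb Z}$ is continuous. Also:

> (4) On $\Omega$ the return time is $2\pi n/\omega+O(1)$, and the flow orbits stay within $O(\sqrt{r_n})$ of $\Gamma$.

Indeed, outside $\mathbb D$ the distance to $\Gamma$ is $O(r_n)$. Inside $\mathbb D$ it is $O(r_n+\min(|z|,|w|))$, and $|zw|=e^{-\alpha T}=O(r_n)$.

Finally, $\Omega$ is partially hyperbolic. If a tangent vector satisfies $|\dot s|,|\dot c|\le|\dot u|/(2K)$, then differentiating (3) gives
$$|\dot u|,\ |\dot s'|,\ |\dot c'|\le2\epsilon|\dot u'|.$$
So this cone is strictly invariant and expanded. Its $R$-image has the same properties for $\Pi^{-1}$. The cone criterion gives a dominated splitting $E^s\oplus E^c\oplus E^u$ into lines, with $E^s$ contracted and $E^u$ expanded.

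## 3. Proof of Theorem 1

We store information in palindromes, which cause almost no drift in $c$. We correct the remaining drift with one word and its reverse. The main point is to make the correcting word comparable in length to the palindromes, so that information is stored at a definite rate.

Take $M=N^{10}$, $\mathcal A=\{0,1,\dots,M\}$ and $J=[-30a,30a]\subset J_M$, with $0<a\le1$. Put
$$J'=[-20a,20a],\qquad\theta=6K\epsilon,\qquad\delta=40B\epsilon .$$
Let $n$ be any integer so large that Section 2 applies and
$$2^{40}K^4B\,\theta\le a.\tag{5}$$
In particular $\delta\le a/10$.

### 3.1 Comparing segments

**Lemma 2.** (a) *For two segments $x_j,\tilde x_j$ with the same word of length $L$, put $d_j=c_j-\tilde c_j$ and $\phi_j=|(s_j-u_j)-(\tilde s_j-\tilde u_j)|$. Then*
$$|d_L|\le4K2^L(|d_0|+\phi_0+\phi_L),$$
*and the same holds with $d_0$ and $d_L$ interchanged.*

(b) *A segment with word $0^{2\ell}$ satisfies $|s_\ell-u_\ell|\le16B\theta^\ell$.*

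(c) *A segment with word $0^L$ satisfies $|c_L-c_0|\le33B\epsilon$.*

*Proof.* Fix $0\le i\le L$ and $2\le b\le1/\theta$. Put
$$\Delta_j=|x_j-\tilde x_j|_\infty,\qquad \mu=\max_jb^{-|j-i|}\Delta_j,\qquad\mu_c=\max_jb^{-|j-i|}|d_j|.$$
By (3), $|d_{j+1}-d_j|\le\epsilon\max(\Delta_j,\Delta_{j+1})$. Summing outward from $i$ gives
$$\mu_c\le|d_i|+2\epsilon\mu.\tag{6}$$
For $0\le j<L$, (3) also gives
$$|u_j-\tilde u_j|,\ |s_{j+1}-\tilde s_{j+1}|\le K|d_j|+\epsilon\max(\Delta_j,\Delta_{j+1}).$$
The two remaining coordinates satisfy $|s_0-\tilde s_0|\le|u_0-\tilde u_0|+\phi_0$ and $|u_L-\tilde u_L|\le|s_L-\tilde s_L|+\phi_L$. Therefore
$$\mu\le bK\mu_c+b\epsilon\mu+b^{-i}\phi_0+b^{i-L}\phi_L.$$
Insert (6) and use $3bK\epsilon\le1/2$ to obtain
$$\mu\le2\big(bK|d_i|+b^{-i}\phi_0+b^{i-L}\phi_L\big).\tag{7}$$
Part (a) is the case $b=2$, $i\in\{0,L\}$.

Now compare a segment with word $0^{2\ell}$ to its mirror, taking $i=\ell$. Here $d_\ell=0$ and $\phi_0,\phi_L\le4B$, so $\mu\le16Bb^{-\ell}$. The choice $b=1/\theta$ gives (b). By (6), $|c_{2\ell}-c_0|=|d_0|\le32B\epsilon$. One further step changes $c$ by at most $\epsilon$, which gives (c). ∎

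### 3.2 Curves and levels

A *curve* is a graph $\sigma=\{(s(u),u,c(u)):|u|\le B\}\subset Q$ with $\operatorname{Lip}s\le1$ and $\operatorname{Lip}c\le2\epsilon$. For $k\in\mathcal A$ and $|u'|\le B$, consider the equation
$$u=\beta_k(c(u))+E^k_1(s(u),u',c(u)).$$
Its right side is a $\frac12$-contraction of $[-B,B]$. The unique solution $u$ is $2\epsilon$-Lipschitz in $u'$. Substituting it into (3) gives a graph $\sigma k$ over $u'\in[-B,B]$, on which $|s'|\le B$ and both $s'$ and $c'$ are $2\epsilon$-Lipschitz. This graph is a curve if its $c$-values lie in $J$.

We say that $\sigma Y$ is *defined* if all the successive graphs along the word $Y$ lie in $Q$. In that case $\sigma Y$ is exactly the set of endpoints of the segments with word $Y$ that start on σ.

We start from the curves $\sigma_c=\{(u,u,c):|u|\le B\}\subset\operatorname{Fix}R$, and set $\operatorname{lev}\sigma_c=c$. Each later graph meets $\operatorname{Fix}R$ exactly once, and its *level* is the $c$-coordinate of that point. Put
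$$g_Y(c)=\operatorname{lev}(\sigma_cY).$$
We use three facts.

**(F1)** The coordinate $c$ varies by at most $4B\epsilon$ on each graph. Hence $|\operatorname{lev}(\sigma k)-\operatorname{lev}\sigma|\le\delta$, and $\sigma k$ is defined if $|\operatorname{lev}\sigma|\le29a$.

**(F2)** If $|\operatorname{lev}\sigma|\le28a$, then for every $j$ the curve $\sigma0^j$ is defined and its level is within δ of $\operatorname{lev}\sigma$. This follows by induction from (F1) and Lemma 2(c).

**(F3)** If $g_Y(c)$ is defined, there is a segment with word $Y$ and both ends in $\operatorname{Fix}R$. Together with its mirror, it forms a symmetric periodic orbit in $\Omega$. Suppose also that $|g_{Y'}(c)|\le28a$ for all prefixes $Y'$ of $Y$. Then
$$g_{\bar Y}(g_Y(c))=c=g_{Y\bar Y}(c).$$
Indeed, by induction each graph involved passes through the corresponding point of this periodic orbit. It therefore lies in $Q$, and its level is within δ of some $g_{Y'}(c)$.

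Let $\Lambda$ be the closure of the union of the symmetric periodic orbits in $\Omega$. It has properties 2 and 3 of Theorem 1, and by (4) it lies in $U$ for large $n$.

It remains to construct a sliding block code $\mathcal A^{\mathbb Z}\to\{1,\dots,N\}^{\mathbb Z}$ such that every finite word occurs in the code of some orbit in $\Lambda$. The image of $\Lambda$ is closed and shift-invariant, so it is then the whole $N$-shift.

### 3.3 A correcting word

Call $\ell\ge1$ *calm* if $g_{0^\ell Y}(c)$ is defined and
$$|g_{0^\ell Y}(c)-c|\le a$$
for all $c\in J'$ and all words $Y$ over $\{1,\dots,M\}$ with $|Y|\le\ell$. By (F1) and (F2), the integers 1 and 2 are calm.

If every $\ell$ is calm, then by (F3) every word over $\{1,\dots,M\}$ occurs in $\Lambda$. Any letter-to-letter code that maps $\{1,\dots,M\}$ onto $\{1,\dots,N\}$ then suffices.

Otherwise, let $\ell+1\ge3$ be the least integer that is not calm. Let $Y_*$ be a shortest word that violates the condition for $\ell+1$, and let it do so at $\xi_0\in J'$. By (F2), $Y_*$ is non-empty. By minimality and (F1), $g_{0^{\ell+1}Y}$ is defined on $J'$ and within $a+\delta$ of the identity for all zero-free words $Y$ with $|Y|\le|Y_*|$. Put
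$$P=0^{\ell+1}Y_*0^{\ell+1},\qquad X_y=0^\ell y\bar y\,0^\ell\quad\big(y\in\{1,\dots,M\}^\ell\big).$$

Call $P$, $\bar P$ and the words $X_y$ *blocks*. Each block has length at most $6\ell$. By (F2), (F3) and the calmness of $\ell$, for every prefix $X'$ of a block the map $g_{X'}$ is defined on $J'$ and within $2a$ of the identity. Moreover,
$$g_{X_y}=\mathrm{id}\ \text{ on }J',\qquad |g_P(\xi_0)-\xi_0|\ge a/2.\tag{8}$$
Set
$$C=4K\,64^\ell,\qquad\eta=32BC\theta^\ell,\qquad\zeta=a/(4C^3).$$
The inequality $2\eta\le\zeta$ is equivalent to $2^{16}K^4B(2^{24}\theta)^\ell\le a$. By (5) it holds, whatever the value of $\ell$.

**Lemma 3.** *Let $\sigma=\sigma_{\hat c}Y$, where $Y$ ends with $0^\ell$, and suppose $c=\operatorname{lev}\sigma\in J'$. For every block $X$, the curve $\sigma X$ is defined and $|\operatorname{lev}(\sigma X)-g_X(c)|\le\eta$.*

*Proof.* By (F2), $\sigma0^\ell$ is defined. Suppose $\sigma X'$ is defined, where $X'$ is a prefix of $X$ of length at least $\ell$. Take the segment with word $YX'$ from $\sigma_{\hat c}$ to $\operatorname{Fix}R$.

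Its point $x\in\sigma$ is the midpoint of a subsegment with word $0^{2\ell}$. By Lemma 2(b), $|s-u|\le16B\theta^\ell$ at $x$. Along σ, the first and third coordinates are $2\epsilon$-Lipschitz in $u$. So the third coordinate of $x$ is within $16B\theta^\ell$ of $\operatorname{lev}\sigma$.

Compare the part of this segment after $x$ with the segment that defines $g_{X'}(c)$. Lemma 2(a) gives $|\operatorname{lev}(\sigma X')-g_{X'}(c)|\le\eta$. In particular $|\operatorname{lev}(\sigma X')|\le23a$, so by (F1) the next letter can be applied. Induction on $X'$ finishes the proof. ∎

**Lemma 4.** *There is a compact interval $J''\subset J'$ such that each $c\in J''$ is sent, by $g_P$ or by $g_{\bar P}$, to a point of $J''$ at distance at least ζ from $\partial J''$.*

*Proof.* By Lemma 2(a), both maps are $C$-bi-Lipschitz on $J'$. They move points by at most $2a$, so they are increasing. By (F3) they are inverse to each other. Assume $\xi_0\ge0$; the other case is symmetric.

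One of the two maps, call it $g_-$, satisfies $g_-(\xi_0)\le\xi_0-a/(2C)$. If $g_P(\xi_0)<\xi_0$, this follows from (8). Otherwise, the intermediate value theorem gives $c'\in J'$ with $g_P(c')=\xi_0$. Then $\xi_0-c'\ge a/(2C)$ by (8), and $g_{\bar P}(\xi_0)=c'$. Call the other map $g_+$.

The points $\xi_j=g_-^j(\xi_0)$, $1\le j\le3$, lie in $J'$ and satisfy $\xi_{j-1}-\xi_j\ge a/(2C^j)$. Let $J''=[\xi_3,\xi_0]$ and $\xi_*=(\xi_1+\xi_2)/2$. Then
$$g_-[\xi_*,\xi_0]\subset[\xi_3+\zeta,\xi_1],\qquad g_+[\xi_3,\xi_*]\subset[\xi_2,\xi_0-\zeta].$$
Both images are at distance at least ζ from $\partial J''$. ∎

### 3.4 The code

Let $y_1,\dots,y_r\in\{1,\dots,M\}^\ell$ be arbitrary, and let $c\in J''$. The curve $\sigma_cX_{y_1}$ has level $c$. Apply the block $P_1\in\{P,\bar P\}$ given by Lemma 4, and then apply $X_{y_2}$. By Lemma 3, (8) and $2\eta\le\zeta$, the level is again in $J''$. Continuing in this way and using (F3), we find an orbit in $\Lambda$ whose itinerary contains
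$$X_{y_1}P_1X_{y_2}P_2\cdots X_{y_r}.\tag{9}$$

Put $m_0=4\ell+|P|\le10\ell$. Since $M^\ell\ge N^{m_0}$, there is a surjection
$$\Theta:\{1,\dots,M\}^\ell\to\{1,\dots,N\}^{m_0}.$$
Define the code of an itinerary $(k_j)$ at position $j$ as follows. If a maximal zero-free run of length $2\ell$ starts at some $i\in(j-m_0,j]$, take the largest such $i$, and output symbol number $j-i+1$ of $\Theta(k_i\dots k_{i+\ell-1})$. Otherwise output 1. This is a sliding block code.

Since $|Y_*|\le\ell+1<2\ell$, the runs of length $2\ell$ in (9) are exactly the words $y_j\bar y_j$. They start $m_0$ positions apart. So the output contains $\Theta(y_1)\cdots\Theta(y_{r-1})$, which is an arbitrary word of length $(r-1)m_0$. This proves property 1.

For the entropy statement, fix $N$. The construction works for all large $n$. By (4), for small $\varrho$ we can choose $n$ so that $\Lambda$ lies in the $\varrho$-neighbourhood of $\Gamma$ and has return times at most $(2/\alpha)\log(1/\varrho)+O_N(1)$. The entropy of $\Pi|_\Lambda$ is at least $\log N$. Abramov's formula and the variational principle give
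$$\liminf_{\varrho\to0}h_{\rm top}(\varrho)\log(1/\varrho)\ge\tfrac\alpha2\log N .$$
Since $N$ is arbitrary, Theorem 1 follows. ∎

## 4. Proofs of Theorems 2 and 3

In this section $f$ is $C^\infty$ or analytic, and *regular* means of the same class as $f$.

### 4.1 The obstruction to a first integral

The numbers $\nu,\bar\nu$ are linearly independent over $\mathbb R$. Hence the reversible formal Poincaré–Dulac normal form at the origin is
$$\dot z=-A\,z,\qquad\dot w=A\,w,$$
where $A$ is a power series in $zw$ and $\overline{zw}$. We use two published results.

* An analytic reversible field at a saddle-focus in $\mathbb R^4$ is analytically conjugate to this normal form [DL]. This is also a case of Bruno's theorem [Br].
* Formally conjugate $C^\infty$ fields at a hyperbolic equilibrium are $C^\infty$-conjugate (the Sternberg–Chen theorem [C]). To apply it, realize $A$ as a smooth function by Borel's lemma.

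In either case there is a regular complex-valued first integral $I$ near the origin with quadratic part $zw$. Replacing it by $(I+I\circ R)/2$, we may assume $I\circ R=I$. We take $\mathbb D$ inside its domain.

In the $C^1$ linearizing chart, $I=0$ on $\{w=0\}$ and $dI=z\,dw+w\,dz+o(|z|+|w|)$. Invariance gives
$$dI_{(1,0)}(0,\xi)=dI_{(e^{-\nu\tau},0)}(0,e^{\nu\tau}\xi)\longrightarrow\xi\qquad(\tau\to\infty).$$
Thus $dI=dw$ at $(1,0)$.

For a fixed large $\tau_0$, define regular functions on $\Sigma$ near $q$ by $I^\pm=\kappa^{-1}I\circ\varphi_{\pm\tau_0}$. In the unscaled coordinates $x=q+se_1+ue_2+ce_3$, they satisfy
$$I^+=u+\mathrm ic+O(2),\qquad I^-=I^+\circ R,\qquad I^-\circ\Pi=I^+ .$$

The function $I^+$ maps the surface $S=\{\operatorname{Re}I^-=0\}$ diffeomorphically onto a neighbourhood of $0\in\mathbb C$. Define a regular real function $h$ on that neighbourhood by
$$h\circ I^+=\operatorname{Im}I^-\quad\text{on }S.$$
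Then $h(\xi)=\operatorname{Im}\xi+O(|\xi|^2)$. For small real $c$, there is a point of $\operatorname{Fix}R$ at which $I^+=I^-=\mathrm ic$. This point lies on $S$, so $h(\mathrm ic)=c$. Consequently the function
$$\rho=h\circ I^+-h\circ I^-$$
satisfies
$$\rho\circ R=-\rho,\qquad\rho|_S=0.\tag{10}$$

The function ρ measures the failure of $h(I/\kappa)$ to extend as a first integral around the loop. To see this, extend $H=h(I/\kappa)$ through the flow box along γ by
$$H(\varphi_\tau x)=h(I^-(x))+\vartheta(\tau)\rho(x),\qquad x\in\Sigma,$$
where $\vartheta$ is a smooth function that rises from 0 to 1 near $\tau=0$. The derivative of $H$ along $f$ is $\vartheta'\rho$ in the flow box and zero elsewhere. Also $dH\ne0$ on γ.

If $\rho\equiv0$ near $q$, then $H$ is a regular first integral. If ρ is flat at $q$, then $H$ is as in Theorem 3.

From now on we use $h\circ I^+$ as the coordinate $c$, keep $s$ and $u$, and rescale by $r_n$ as before. After rescaling, this change of chart tends to the identity in $C^1$. So Lemma 1 still holds, and $\operatorname{Fix}R$ is still $\{s=u\}$. Since $I^-\circ\Pi=I^+$, each step now satisfies the exact relation
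$$c'=c+r_n^{-1}\rho(r_nx').\tag{11}$$

### 4.2 The case $\rho\equiv0$

Take $\mathcal A=\{1,\dots,N\}$. By (11), $E_3^k=0$. Fix $c\in J$ and a sequence $(k_j)\in\mathcal A^{\mathbb Z}$. The first two equations in (3) form a fixed point problem for $(s_j,u_j)_{j\in\mathbb Z}$ in $([-B,B]^2)^{\mathbb Z}$. It is an $\epsilon$-contraction in the supremum norm, so it has exactly one solution.

Therefore $x\mapsto(\text{itinerary of }x,\ c)$ is a continuous bijection from the compact set $\Omega$ onto $\mathcal A^{\mathbb Z}\times J$. It conjugates $\Pi$ to the shift times the identity. This proves (A).

For $N\ge3$, the periodic sequences $(1^j23)^\infty$, $j\ge1$, are not shifts of their reversals. They give infinitely many non-symmetric periodic orbits.

### 4.3 A word with an attracting drift

Assume now that ρ is not flat at $q$. Let $p\ne0$ be its lowest homogeneous Taylor term, of degree $d$. By (10),
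$$p(s,u,c)=-p(u,s,c),\qquad p(0,u,c)=0 .$$
In particular $su(s-u)$ divides $p$, so $d\ge3$. Put $\lambda_n=r_n^{d-1}$. By (11) and Lemma 1,
$$\lambda_n^{-1}E_3^k\longrightarrow p(\beta_k(c),u',c)\quad\text{in }C^1(Q).\tag{12}$$

For a word $Y=k_0\dots k_{L-1}$, read cyclically with $k_L=k_0$, define its *drift*
$$V_Y(c)=\sum_{j=0}^{L-1}p\big(\beta_{k_j}(c),\beta_{k_{j+1}}(c),c\big),\qquad c\in\bigcap_jJ_{k_j}.$$
The next lemma uses the fact that all the branches $\beta_k$ belong to one analytic spiral. This is where the bifocus gives more than a general tangle.

**Lemma 5.** *There are a word $Y$ and a point $c_*$ with $V_Y(c_*)=0$ and $V_Y'(c_*)<0$.*

*Proof.* Consider the real polynomial
$$\mathcal T(b_1,b_2,b,c)=p(b_1,b_2,c)+p(b_2,b,c)+p(b,b_1,c).$$
It vanishes for $b=b_1$ and equals $p(b_1,b_2,c)$ for $b=0$. So it depends on $b$. Fix a value $c_1$ of $c$ for which it still depends on $b$.

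The numbers $\beta_i(c_1)$ are defined and distinct for all sufficiently negative $i$. Hence there are $i,j$ such that
$$G(b,c)=\mathcal T(\beta_i(c),\beta_j(c),b,c)$$
is a non-constant polynomial in $b$ at $c=c_1$. For the same reason there is $l\le\min(i,j)$ with $V_{ijl}(c_1)=G(\beta_l(c_1),c_1)\neq0$. Put $k=\max(i,j)+2$.

We claim that $V_{ijk}$ is not a constant multiple of $V_{ijl}$ on $J_k$. Suppose $V_{ijk}=\mu V_{ijl}$. The function $G(b,c)-\mu V_{ijl}(c)$ is analytic on the strip $\mathbb R\times(J_i\cap J_j)$. It vanishes on the arc $b+\mathrm ic=e^{-\nu t}$, $t\in D_k$.

The entire tail $t>\inf D_k$ of the spiral lies in $\mathbb R\times\overline{J_k}$, which is inside the strip. By analyticity in $t$, the function vanishes on this tail. The tail meets every line through the origin in points that accumulate at the origin. So the function vanishes identically. This contradicts the dependence of $G$ on $b$, and proves the claim.

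The ratio $V_{ijk}/V_{ijl}$ therefore has non-zero derivative on some subinterval of $J_k$. It takes a rational value at some point $c_*$ of that subinterval. Thus $n_1V_{ijk}+n_2V_{ijl}$ has a simple zero at $c_*$ for some integers $n_1,n_2$. Changing both signs if necessary makes its derivative negative.

Finally, $V_{ikj}=-V_{ijk}$ and $V_{ilj}=-V_{ijl}$, and drifts add when words beginning with $i$ are concatenated. So this integer combination is the drift of a word. ∎

### 4.4 Hyperbolic horseshoes

Let $Y$ and $c_*$ be as in Lemma 5. Let $i$ be the first letter of $Y$, and put $m=|Y|+2$. Given $N$, choose a set $\mathcal B$ of $N$ integers smaller than all the letters of $Y$. Let $\mathcal A$ consist of $\mathcal B$ and the letters of $Y$, and choose $J$ with $c_*$ in its interior. We use the words $Yiy$, $y\in\mathcal B$, which have length $m$.

Introduce the coordinate $v=u-\beta_i(c)$ and the functions
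$$F_y(v,c)=V_Y(c)+p(\beta_y(c),\beta_i(c)+v,c)-p(\beta_y(c),\beta_i(c),c).$$
Note that $F_y(0,c)=V_Y(c)$. We can therefore choose a compact interval $J_*\subset\operatorname{int}J$ around $c_*$, and numbers $\chi>0$ and $0<b\le1/2$, with two properties. For all $|v|\le b$ and $y\in\mathcal B$:

* $\partial_cF_y\le-3\chi$ on $J_*$;
* $F_y$ is positive at the left endpoint of $J_*$ and negative at the right endpoint.

Put $Q_*=[-B,B]\times[-b,b]\times J_*$.

Prescribe $(s_0,v_m,c_0)\in Q_*$ for a segment with word $Yiy$. As $n\to\infty$, its equations (3) converge in $C^1$ to the triangular system
$$c_{j+1}=c_j,\qquad u_j=s_{j+1}=\beta_{k_j}(c_j)\quad(0\le j<m),\qquad u_m=\beta_i(c_m)+v_m.$$
As in Lemma 1, for large $n$ there is exactly one such segment, and it depends in a $C^1$ way on the data. Write $(s_m,v_0,c_m)=\Phi_y(s_0,v_m,c_0)$. Summing (12) along the segment gives
$$\Phi_y(s,v,c)=\Big(\beta_y(c)+o(1),\ \ o(1),\ \ c+\lambda_n\big[F_y(v,c)+o(1)\big]\Big),\tag{13}$$
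where each $o(1)$ is in $C^1(Q_*)$.

For large $n$, the third component is increasing in $c$ and moves both endpoints of $J_*$ inward. Hence $\Phi_y$ maps $Q_*$ into its interior.

Choose $M_0\ge1$ with $|\partial_vF_y|\le\chi M_0$, and use the norm
$$\|(s,v,c)\|=\max\big(|s|/(2K),\ M_0|v|,\ |c|\big).$$
By (13), the three weighted components of $\Phi_y$ have Lipschitz constants at most
$$\tfrac12+o(1),\qquad o(1),\qquad 1-3\chi\lambda_n+\chi\lambda_n+o(\lambda_n).$$
So for large $n$, each $\Phi_y$ is a contraction with constant $\kappa_n=1-\chi\lambda_n<1$.

**Conjugacy.** Let $(y_r)\in\mathcal B^{\mathbb Z}$. Points $x^r=(s^r,v^r,c^r)\in Q_*$ are joined by segments with words $Yiy_r$ exactly when
$$(s^{r+1},v^r,c^{r+1})=\Phi_{y_r}(s^r,v^{r+1},c^r),\qquad r\in\mathbb Z.\tag{14}$$
This is a fixed point problem for a contraction of $Q_*^{\mathbb Z}$ in the supremum norm. So it has a unique solution.

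The map $(y_r)\mapsto x^0$ is continuous, because it is a uniform limit of iterates that each depend on finitely many $y_r$. It is injective, because an orbit determines its itinerary. Hence it conjugates the $N$-shift to $\Pi^m$ on its image $\Lambda$.

All these segments lie in the interior of $Q$, and their endpoints lie in the interior of $Q_*$. Any $\Pi^m$-orbit that stays near $\Lambda$ therefore solves (14), so $\Lambda$ is locally maximal. Letters of $\mathcal B$ occur exactly at the positions congruent to $-1$ modulo $m$. So $\Lambda,\dots,\Pi^{m-1}\Lambda$ are disjoint. By (4), $\Lambda$ lies in $U$ for large $n$.

**Hyperbolicity.** For a tangent vector $\xi=(\dot s,\dot v,\dot c)$, put
$$|\xi|_s=\max(|\dot s|/(2K),|\dot c|),\qquad|\xi|_u=M_0|\dot v|.$$
If $\xi'=D\Pi^m\xi$ at a point of $\Lambda$, the contraction estimate reads
$$\max(|\xi'|_s,|\xi|_u)\le\kappa_n\max(|\xi|_s,|\xi'|_u).$$
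If $|\xi|_u\ge|\xi|_s$, it follows that $|\xi|_u$ and $|\xi'|_s$ are at most $\kappa_n|\xi'|_u$. If $|\xi'|_s\ge|\xi'|_u$, it follows that both are at most $\kappa_n|\xi|_s$. These are the cone conditions for hyperbolicity, with stable dimension 2 and unstable dimension 1.

The set $R\Lambda$ is hyperbolic with these dimensions interchanged. So no orbit through $\Lambda$ is symmetric.

**Cycles.** Let $x\in\Lambda$ have code $(y_r)$. Solve (14) for $r\ge0$ only, with $(s^0,c^0)$ prescribed. The same contraction argument gives a continuous graph $v=v(s,c)$ over $[-B,B]\times J_*$. By compactness and the uniqueness of two-sided solutions, this graph lies in $W^s(x)$. On it $|u|\le B$, while $s$ ranges over $[-B,B]$. So it meets $\operatorname{Fix}R=\{s=u\}$.

Similarly, solving (14) for $r<0$ with $v^0$ prescribed gives a continuous curve $(s(v),v,c(v))$, $|v|\le b$, in $W^u(x)$. For large $n$, the map
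$$(v,u')\mapsto\big(E_1^i,\ \beta_i(c(v))+E_2^i\big),$$
with $E^i_1,E^i_2$ evaluated at $(s(v),u',c(v))$, sends $[-b,b]\times[-B,B]$ into itself. Brouwer's theorem gives a fixed point. By (3), this is an $i$-step from the curve to a point with $s'=u'$.

Thus both invariant manifolds of any periodic flow orbit $\mathcal O$ through $\Lambda$ meet $\operatorname{Fix}R$. Since $RW^{s}(\mathcal O)=W^{u}(R\mathcal O)$ and $RW^{u}(\mathcal O)=W^{s}(R\mathcal O)$, the orbits $\mathcal O$ and $R\mathcal O$ are connected in both directions. Their indices differ, so they form a heterodimensional cycle.

This proves (B) whenever ρ is not flat at $q$.

### 4.5 Conclusion

*Proof of Theorem 2.* An analytic ρ either vanishes near $q$ or is not flat there. So (A) or (B) holds, by §4.2 and §4.4.

The two cases exclude each other by the classical argument of Moser [M]. In case (B), $\Pi^m$ has a hyperbolic fixed point with a two-dimensional stable manifold and a transverse homoclinic point. By the inclination lemma, every short segment transverse to the local stable manifold meets the global stable manifold in an accumulating sequence of points. A first integral is constant on the stable manifold. An analytic one is therefore constant on all these segments, and hence constant. ∎

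*Proof of Theorem 3.* The alternative follows from §4.1 and §4.4. For the last assertion we may assume that ρ is flat. In unscaled coordinates on $\Sigma$, put
$$\psi_\mu(x)=x+\mu\,(\operatorname{Re}I^-)(\operatorname{Re}I^+)^2e_3 .$$
Perturb $f$ in a flow box between $\Sigma$ and $\mathbb D$ so that, near $q$, the transition map is precomposed with $\psi_\mu$. Make the mirror perturbation in the mirror flow box. The new field is reversible, preserves γ and its non-degeneracy, and tends to $f$ in $C^\infty$ as $\mu\to0$.

The perturbation replaces $I^+$ by $I^+\circ\psi_\mu$, and $I^-$ by $I^+\circ\psi_\mu\circ R$. Since $\psi_\mu$ fixes $S$ and $RS$ pointwise, $S$ and $h$ are unchanged. The new obstruction is
$$\rho=\mu\,su(u-s)+O(4).$$
It is not flat for $\mu\ne0$, so (B) holds. ∎
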